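\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Av}{Av}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Finite-time blow-up for the 2D incompressible heat conducting Navier--Stokes equations with Chapman--Enskog coefficients and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract:} We study the 2D non-homogeneous incompressible heat conducting Navier--Stokes equations with no-slip, insulating walls and the Chapman--Enskog law $\mu=\kappa=\theta^b$. For every $b\ge1$, which includes Maxwellian molecules, we construct a strong solution in an annulus that blows up in finite time. There is no external force, and the density vanishes only on the inner wall. The velocity and the temperature stay bounded and the density stays Lipschitz, while $\|\nabla u\|_{L^2}$ tends to infinity at a power rate. Thus global well-posedness for large data with vacuum, which is known for constant coefficients, fails for these kinetic coefficients. The singularity is produced by an infinite sequence of thermal runaways in thinner and thinner layers.}

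\section{Introduction}

A non-homogeneous, incompressible, viscous and heat conducting fluid in a bounded smooth domain $\Omega\subset\mathbb R^2$ is governed by (see \cite{Lions})
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\rho_t+\dive(\rho u)=0,\qquad \dive u=0,\\
\rho(u_t+u\cdot\nabla u)+\nabla P=\dive(2\mu D(u)),\\
\rho(\theta_t+u\cdot\nabla\theta)=\dive(\kappa\nabla\theta)+2\mu|D(u)|^2.
\end{array}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$, the temperature $\theta$ and the pressure $P$, and $D(u)$ is the symmetric part of $\nabla u$. We prescribe
\begin{equation}\label{ibc}
(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0),\qquad u=0,\quad \partial_{\bf n}\theta=0\quad\text{on }\partial\Omega .
\end{equation}
For molecules with repulsive potential $r^{-s}$, the Chapman--Enskog expansion \cite{CC} makes the viscosity and the heat conductivity proportional to $\theta^b$ with $b=\frac12+\frac2s$. Hard spheres give $b=\frac12$, Maxwellian molecules give $b=1$, and softer potentials give $b>1$. We take
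\begin{equation}\label{CE}
\mu=\kappa=\theta^b .
\end{equation}

When the viscosity is constant, the temperature does not act on the flow. Two-dimensional solutions are then globally regular for large data, with or without vacuum; see L\"u--Shi--Zhong \cite{LSZ}, Danchin--Mucha \cite{DM} and, with the temperature equation included, Zhong \cite{Zhong}.

Much less is known when the viscosity depends on $\theta$. For homogeneous fluids with bounded coefficients, global weak solutions were constructed by Feireisl--M\'alek \cite{FM} and Bul\'\i\v cek--Feireisl--M\'alek \cite{BFM}. Regularity results for special constitutive laws on the torus are due to Bul\'\i\v cek--Kaplick\'y--M\'alek \cite{BKM} and Bul\'\i\v cek--M\'alek--Shilkin \cite{BMS}. For non-homogeneous fluids, Cho--Kim \cite{CK} obtained local strong solutions with vacuum for coefficients depending on $(\rho,\rho\theta)$, and Guo--Li \cite{GL} treated power laws for small data without vacuum. The closest work to ours is that of Dong--Li \cite{DL}. They proved that \eqref{sys}--\eqref{ibc} with $\mu=\theta^\alpha$, $\kappa=\theta^\beta$ has a global strong solution for large data with vacuum, provided that $\alpha$ and the measure of the low-density set are small. Their result does not reach the kinetic exponents, and it leaves open whether the two-dimensional problem is globally well posed under \eqref{CE}.

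We show that for $b\ge1$ it is not. We write $H^1_{0,\sigma}$ for the divergence-free fields in $H^1_0$, and $H^2_{\bf n}$ for the functions in $H^2$ with zero normal derivative. The notion of solution is that of \cite{DL}.

\begin{definition}[Strong solution]
A solution of \eqref{sys}--\eqref{CE} on $[0,T]$ is called strong if, for some $q\in(2,\infty)$,
\begin{gather*}
\rho\in C([0,T];W^{1,q}),\quad \rho_t\in C([0,T];L^q),\quad P\in C([0,T];H^1)\cap L^2(0,T;H^2),\\
(u,\theta)\in C([0,T];H^2)\cap L^2(0,T;H^3),\quad (u_t,\theta_t)\in L^2(0,T;H^1),\quad \sqrt\rho\,(u_t,\theta_t)\in L^\infty(0,T;L^2).
\end{gather*}
\end{definition}

Our main result is the following.

\begin{theorem}\label{T1}
Let $b\ge1$ and $\Omega=\{X\in\mathbb R^2:1<|X|<2\}$. There are a time $T^*\in(0,\infty)$ and data
\[
\rho_0\in W^{1,\infty},\quad \rho_0>0\ \text{ for }1<|X|\le2,\qquad u_0\in H^1_{0,\sigma}\cap H^2,\qquad 1\le\theta_0\in H^2_{\bf n},
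\]
satisfying the compatibility conditions
\[
-\dive(2\theta_0^bD(u_0))+\nabla P_0=\sqrt{\rho_0}\,g_1,\qquad
-\dive(\theta_0^b\nabla\theta_0)-2\theta_0^b|D(u_0)|^2=\sqrt{\rho_0}\,g_2
\]
with $P_0\in H^1$ and $g_1,g_2\in L^2$, such that \eqref{sys}--\eqref{CE} has a unique strong solution on $[0,T]$ for every $T<T^*$. This solution satisfies $\theta\ge1$ and
\begin{equation}\label{bdd}
\sup_{t<T^*}\big(\|u\|_{L^\infty}+\|\theta\|_{L^\infty}+\|\rho\|_{W^{1,\infty}}\big)+\int_0^{T^*}\|\nabla u\|_{L^\infty}dt<\infty ,
\end{equation}
but, for $t$ close to $T^*$,
\begin{equation}\label{rate}
C^{-1}(T^*-t)^{-\frac1{2m}}\le\|\nabla u(t)\|_{L^2}\le C(T^*-t)^{-\frac1{2m}} ,
\end{equation}
where $m$ is an absolute constant. The quantities $T^*$, $\|\rho_0\|_{W^{1,\infty}}$ and $\int\rho_0(\theta_0+\frac12|u_0|^2)$ can be taken arbitrarily small.
\end{theorem}

\begin{remark}
By \eqref{bdd}, no continuation criterion of Serrin or Beale--Kato--Majda type holds for this problem. The coefficients stay between two positive constants, so the singularity is not caused by their growth at infinity or their degeneracy at zero.
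\end{remark}

\begin{remark}
The two smallness assumptions of \cite{DL} therefore cannot both be removed, even if the vacuum has measure zero. We do not claim that our density satisfies their quantitative condition on the low-density set. The range $\frac12\le b<1$, and the case $\inf\rho_0>0$, are not settled here.
\end{remark}

Let us describe the proof. Near the inner wall the density consists of concentric light channels, of widths $w_l=\lambda^l$, separated by much heavier layers. On the time scale $w_l^m$ the fluid is hardly displaced. The heavy layers then act as isothermal walls, and their inertia forces a flux through the $l$-th channel. Viscous heating in that channel obeys $\theta_t\sim\theta^b$. For $b\ge1$ this means a long delay followed by a sudden large increase of the viscosity. The pressure needed to maintain the flux jumps, and within a much shorter time it sets up a flux in the next channel. The process then repeats with the same velocity and temperature on a smaller scale.

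Two points require most of the work. First, we must control infinitely many coupled channels, both during the runaway and during the long time before it. For this we use the entropy inequality, the Crocco variable $\theta+\frac12u^2$, and an $L^p$ estimate showing that each cold channel shields the deeper ones. Second, errors can grow by a large factor at each step, so we do not follow a prescribed approximate solution. We prove instead that every limit of rescaled solutions obeys universal bounds, and that the heavy layers do not transmit high angular frequencies. This closes a bootstrap argument. One parameter per channel is then chosen by Brouwer's theorem to keep the amplitudes of size one.

The mechanism is a hydraulic analogue of the fuse opening switches used in pulsed-power circuits \cite{SKS}. The idea of obtaining blow-up from a self-replicating circuit with delayed and abrupt transitions is due to Tao \cite{Tao}, for an averaged Navier--Stokes equation. Infinitely many layers are used by C\'ordoba, La\'\i n-Sanclemente and Mart\'\i nez-Zoroa \cite{CLM} for forced inviscid flows. Singularities for specially designed uniformly parabolic systems in the plane were found by Mooney \cite{Mooney}.

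Section \ref{S2} collects auxiliary facts and fixes the constants. Sections \ref{S3} and \ref{S4} contain the a priori estimates for the limit system and for the full system. Theorem \ref{T1} is proved in Section \ref{S5}.

\section{Preliminaries}\label{S2}

We use polar coordinates $|X|=1+y$, $x\in\T=\mathbb R/2\pi\mathbb Z$. On vectors $\partial_x$ acts on the polar components; it generates rotations, so it commutes with the operators in \eqref{sys}. We put $\cD=-\partial_x^2$, which is invertible on odd functions. The variable across a channel is $\sigma\in(0,1)$. We write $\|\cdot\|_q$ for the norm of $L^q(0,1)$ and set
\[
d(\sigma)=\min(\sigma,1-\sigma),\qquad \phi(\sigma)=(\sigma(1-\sigma))^{1-\frac1{8(b+1)}} .
\]

The first lemma provides the specific volume in a channel. It is chosen so that almost the whole cross-section heats up at the same rate.

\begin{lemma}\label{Lprof}
There are functions $a\in C^\infty[0,1]$, symmetric about $\frac12$, positive in $(0,1)$ and proportional to $d$ near the endpoints, such that $\int a=1$, $\int a'^2$ is bounded by an absolute constant, and
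\[
\Delta(a)=\int_0^1\phi\,\Big(\frac Aa-a'^2\Big)d\sigma,\qquad A=\max aa'^2,
\]
is arbitrarily small.
\end{lemma}
\begin{proof}
On $[0,\frac12]$ solve $a'=\chi(\sigma)k(a)$, $a(0)=0$. Here $\chi$ is a cutoff equal to $1$ on $[0,\frac12-\delta]$ and to $0$ near $\frac12$. The smooth function $k$ is constant near $0$, satisfies $1\le k(z)\le z^{-1/2}$ for $z\le\delta$, and equals $z^{-1/2}$ for $z\ge\delta$. Extend $a$ by symmetry. Then $A=1$, $a\ge d/2$ and $\int a'^2\le4\sqrt{\max a}$. As $\delta\to0$ we have $a\to(3d/2)^{2/3}$ and $aa'^2\to1$ a.e., so $\Delta(a)\to0$ by dominated convergence. Finally divide $a$ by $\int a$.
\end{proof}

We put $\|z\|_a^2=\int z^2/a$. By Hardy's inequality, $\|z\|_a\le C\|z_\sigma\|_2$ on $H^1_0(0,1)$. The next two lemmas concern the equation
\begin{equation}\label{lin}
\nu a^{-1}z_t-\eta(\mu z_\sigma)_\sigma=S,\qquad \nu,\eta>0 .
\end{equation}

\begin{lemma}\label{Lmax}
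Let $V$ be $H^1_0(0,1)$ or its subspace of functions with mean zero. Let $z\in L^q(-\infty,t_1;V)$ solve \eqref{lin} in $V'$. If $\mu\equiv1$, then $\eta\|z_\sigma\|_{L^qL^2}\le C(q)\|S\|_{L^qV'}$ for every $q\in(1,\infty)$. If $\mu$ is measurable and $1\le\mu\le\bar\mu$, the same holds for some $q>2$ and some constant, both depending only on $\bar\mu$.
\end{lemma}
\begin{proof}
The first claim is de Simon's theorem \cite{dS}. The constant is $1$ for $q=2$, so by interpolation it tends to $1$ as $q\to2$. For the second claim write $\mu=\bar\mu-(\bar\mu-\mu)$ and absorb the last part.
\end{proof}

\begin{lemma}\label{Lgrad}
Let $z\in H^1_{loc}(H^1_0)$ solve \eqref{lin}, with $\mu\ge1$ H\"older continuous and $S\in L^2_{loc}(H^1)$. Put $\Delta_a=\partial_\sigma a\partial_\sigma$. Then $Z=z_\sigma$ solves $\nu Z_t=\eta\Delta_a(\mu Z)+(aS)_\sigma$, and for $t'<t$
\begin{align*}
\|Z(t)\|_1&\le\|Z(t')\|_1+\nu^{-1}\int_{t'}^t\|(aS)_\sigma\|_1,\\
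\|Z(t)\|_\infty&\le C\|Z(t-1)\|_1+C\int_{t-1}^t\|(aS)_\sigma\|_\infty ,
\end{align*}
where $C$ depends on $a,\nu,\eta$ and the H\"older norm of $\mu$.
\end{lemma}
\begin{proof}
Since $a$ is linear near the endpoints, $a^{-1}d\sigma^2+a\,d\varphi^2$, with a suitable period of $\varphi$, is a smooth metric on the sphere. Its area element is $d\sigma d\varphi$, and its Laplacian on functions of $\sigma$ is $\Delta_a$. If $\zeta(\sigma)$ is $C^2$ on the sphere, then $a\zeta_\sigma\in H^1_0$, and testing \eqref{lin} with it gives the equation for $Z$. Now let $\zeta$ solve the backward problem $\nu\zeta_t+\eta\mu\Delta_a\zeta=0$. The first estimate follows by duality from the maximum principle. The second follows from the Gaussian upper bound for the fundamental solution \cite[Chapter 1]{Fr}.
\end{proof}

\begin{lemma}\label{Lst}
Let $z$ solve $r(y)z_t-(\mu z_y)_y=\partial_yS_1+S_0$ in a rectangle of any size, with zero lateral values. Assume $r\ge C^{-1}$, $\mu\ge1$ and $\|S_1\|_{L^\infty}+\|S_0\|_{L^2}\le C$. If $\|z\|_{L^2_{t,y}}$ and the supremum of the initial value of $|z|$ tend to zero, then so does $\|z\|_{L^\infty}$.
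\end{lemma}
\begin{proof}
Let $\alpha(k)=|\{z>k\}|$, which tends to zero for each $k>0$. Test with $(z-k)_+$ and use the scale-invariant embedding $L^\infty L^2\cap L^2\dot H^1_0\subset L^6$. This gives $\|(z-k)_+\|_{L^6}\le C\alpha(k)^{1/3}$ when $\alpha(k)\le1$. Hence $\alpha(k')\le C(k'-k)^{-6}\alpha(k)^2$ for $k'>k$, and Stampacchia's iteration applies. The same holds for $-z$.
\end{proof}

\begin{lemma}\label{Lmult}
Let $1<p<\infty$, and let $J\in L^p((-\infty,t_1)\times\T)$ be odd in $x$. If $c\,\cD J_t+J=S$ with $c>0$, then $\|J\|_{L^p}\le C_p\|S\|_{L^p}$, and for $0\le t_1-t_2\le c$
\begin{equation}\label{mult2}
\|J\|_{L^p}\le C_p\|S\|_{L^p(t<t_2)}+C_p\frac{t_1-t_2}c\|S\|_{L^p}.
\end{equation}
Moreover $\|J\|_{L^\infty}\le C_p(\|J\|_{L^p}+\|\cD J_t\|_{L^p})$. The constant $C_p$ depends only on $p$.
\end{lemma}
\begin{proof}
The symbol $(1+ic\tau\xi^2)^{-1}$ satisfies the Marcinkiewicz conditions \cite{Stein} uniformly in $c$, and the operator is causal. Its kernel $(c\cD)^{-1}e^{-t(c\cD)^{-1}}$ has norm at most $C/c$ on $L^p_x$ for $0\le t\le c$. Splitting $S$ at time $t_2$ gives \eqref{mult2}. If $J^N$ is the dyadic block of $J$ with $x$-frequency $N$, then $\sup_t\|J^N\|_{L^p_x}^p\le CN^{-2}\|J\|_{L^p}^{p-1}\|\cD J_t\|_{L^p}$. Bernstein's inequality loses only $N^{1/p}$, so we can sum over $N$.
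\end{proof}

We use the classical local theory away from vacuum (cf. \cite{GL,DL}) in the following form. Let the fluid start from $(u,\theta)=(0,1)$ with a smooth positive density, under a smooth force that vanishes near the initial time. Then there is a unique smooth solution, and $\theta\ge1$. It depends continuously on the initial density, and it continues as long as $\|(u,\theta)\|_{H^2}+\|\nabla\rho\|_{L^\infty}$ is bounded. With vacuum we need only uniqueness.

\begin{lemma}\label{Luniq}
If $\rho_0>0$ a.e. and $\theta_0\ge1$, strong solutions are unique.
\end{lemma}
\begin{proof}
Let $r$ and $W=(v,\vt)$ be the differences of the densities and of $(u,\theta)$ for two solutions. The energy method gives, with some $\gamma\in L^1(0,T)$,
\[
\frac d{dt}\big(\|r\|_{L^2}^2+\|\sqrt\rho W\|_{L^2}^2\big)+c\|W\|_{H^1}^2\le\gamma\big(\|r\|_{L^2}^2+\|\sqrt\rho W\|_{L^2}^2\big)+C\|\vt\|_{L^4}^2 .
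\]
As in \cite{DL}, $\|\vt\|_{L^2}^2\le|\{\rho_0\le\delta\}|^{1/2}\|\vt\|_{L^4}^2+\delta^{-1}\|\sqrt\rho\vt\|_{L^2}^2$. Also $\|\vt\|_{L^4}^2\le C\|\vt\|_{L^2}\|\vt\|_{H^1}$. Take $\delta$ small and apply Gr\"onwall's inequality.
\end{proof}

We now fix the constants of the construction, in the following order.
\begin{enumerate}
\item $m$ is a large absolute integer, determined in Section \ref{S4}, and $p=4m$.
\item $C_0\ge1\ge c_0>0$ are the constants of Lemma \ref{Lhot}, which depend only on $b$. We set
\[
L=30/c_0,\qquad \bar t=1/(30C_0),\qquad c_-=\bar t/200,\qquad c_+=80L .
\]
\item $h\ge\frac14$ is a smooth even function on $\T$. On $[0,\pi]$ it satisfies $h=x^2$ on $[\frac34,\frac54]$, $h\ge x^2$ on $[\frac12,\frac32]$, and $h\ge c_+/c_-$ elsewhere. The smooth odd function $j_0$ satisfies $|j_0|\le1$ and $j_0=x/2$ on $[0,\frac32]$. The smooth function $\chi_0(t)$ increases from $0$ to $1$, and $\chi_0'$ is supported in $(-2,-1)$.
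\item $\lambda>0$ is small in terms of the above, and $g=\lambda^{-m}$.
\item $a$ is given by Lemma \ref{Lprof}, with $c_+(\max h)\Delta(a)\le g^{-2}$.
\item $\eta>0$ is small; $\eta^{-1/2}$ will be the size of the velocity. We set
\[
\Psi(\theta)=\int_1^\theta z^{-b}dz,\qquad \nu_0=\frac1{\Psi(1/\eta)},\qquad M=\eta^{1-b},\qquad \eps=\frac{\nu_0}M .
\]
From now on $T=g^{n_1}$ is the largest power of $g$ below $\eta^{-1/100}$.
\end{enumerate}
As $\eta\to0$, $\eps$ is of order $\eta^{b-1}$ if $b>1$, and $\eps=\nu_0=1/\log(1/\eta)$ if $b=1$. In both cases $\eps\to0$. Put $x_l=x$ for even $l$ and $x_l=\pi-x$ for odd $l$. For parameters $c_l\in[c_-,c_+]$ let
\[
s_l^*(x)=c_lh(x_l),\qquad \nu_l(x)=A\nu_0s_l^*(x).
\]
Finally, define the nonincreasing weight
\[
\omega(t)=\eps^{-3/4}\min(|t|,T)\ \ (t\le-g^2),\qquad \omega(t)=g^2\ \ (-g^2<t\le-L),\qquad \omega(t)=1\ \ (t>-L).
\]

\section{A Priori Estimates for the Limit System}\label{S3}

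In this section each channel has its own time variable. Time $t$ in channel $l$ corresponds to time $gt$ in channel $l+1$, and the blow-up time is $0$.

\begin{definition}
Let $l_0\in\mathbb Z\cup\{-\infty\}$, $t_1\le0$ and $c_l\in[c_-,c_+]$. A \emph{ladder} is a family of functions $U_l=(u_l,\theta_l)(t,x,\sigma)$, $J_l(t,x)$, $G_l(t,x)$, defined for $l\ge l_0$ and $t<g^lt_1$, with $u_l,J_l,G_l$ odd in $x$, which has the following three properties.

(a) With $\mu=\theta_l^b$,
\begin{gather}
\frac{\nu_l}a\partial_tu_l=G_l+\eta\partial_\sigma(\mu\partial_\sigma u_l),\qquad
\frac{\nu_l}a\partial_t\theta_l=\mu(\partial_\sigma u_l)^2+\eta\partial_\sigma(\mu\partial_\sigma\theta_l),\label{chan}\\
I_l:=\int_0^1u_l\,d\sigma=J_l(t)-\lambda J_{l+1}(gt),\qquad M\cD\dot J_l(t)=G_{l-1}(t/g)-\lambda^{-2}G_l(t).\label{lad}
\end{gather}
If $l_0$ is finite, then $G_{l_0-1}(t/g)=M\chi_0'(t)\cD[j_0(x_{l_0})]$, and $U_l=(0,1)$, $J_l=0$ for $t\le-2g^{l-l_0}$.

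(b) $U_l-(0,1)$ belongs to $H^1_t(H^1_x(H^1_0))$ locally in time. For some $B$ and all $l,t,x$,
\begin{equation}\label{qual}
1\le\theta_l\le B,\qquad \|\partial_\sigma U_l\|_2+|J_l|+|t|^{1/2}|\dot J_l|\le B|t|^{-\frac1{2m}} .
\end{equation}

(c) For all $l$,
\begin{equation}\label{hyp}
\cA_l:=\sup_{t,x}\omega|J_l|\le2,\qquad\text{and}\qquad |u_l|+\theta_l-1\le\eta^{10}\ \text{ for }t\le-T .
\end{equation}
\end{definition}

Here $I_l$ is the flux in channel $l$, $-G_l$ is the pressure gradient along it, and $J_l$ is the stream function in the heavy layer outside it. All statements and integrals below are restricted to times before the terminal time. If $t_1=0$, then $J_l$ is continuous up to $t=0$, and we denote by $\cB_l$ its value at $t=0$, $x_l=1$. The point of the next proposition is that nothing depends on $B$.

\begin{proposition}\label{P1}
If $\eta$ is small enough, every ladder has the following properties.
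\begin{enumerate}
\item[(i)] $|u_l|+\theta_l-1\le\frac14\eta^{10}$ for $t\le-T$.
\item[(ii)] $\|\partial_\sigma U_l(t)\|_{L^\infty_{x,\sigma}}+\|\partial_x\partial_\sigma U_l(t)\|_{L^2_{x,\sigma}}\le C_\eta(1+|t|)^{-\frac3{4m}}$, with $C_\eta$ independent of $l$ and of the ladder.
\item[(iii)] $\cA_{l_0}\le\frac54$ if $l_0$ is finite. If $c_l=c_+$, then $\cA_{l+1}\le\frac14$.
\item[(iv)] Let $t_1=0$. Then $\cB_{l_0}\ge0.3$ if $l_0$ is finite. If $\cB_l\ge\frac14$, then $c_l>c_-$. If $\cB_l\ge\frac14$ and $\cA_{l+1}\ge1$, then $\cB_{l+1}\ge0.3$.
\end{enumerate}
\end{proposition}

The proof rests on Lemmas \ref{Ldelay}--\ref{Lreg}. In this section $C$ is independent of $\eta$, $l$, $x$ and the ladder. The symbol $o(1)$ refers to $\eta\to0$, with the same uniformity, and $O(\eta^\infty)$ means $O(\eta^N)$ for every $N$. We often fix $x$ and drop the index $l$. Put
\[
Q=\mu u_\sigma^2,\qquad v=u-Ia,\qquad F=\eta\int\mu u_\sigma a'\,d\sigma,\qquad \Phi=\int_1^\theta z^bdz,\qquad s(t)=\int_{-T-1}^tI^2 .
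\]
By \eqref{hyp} we have $|I|\le3/\omega$, and so
\begin{equation}\label{sb}
s(-g^2)\le C\eps^{3/2},\qquad s(-L)\le10g^{-2}\le s^*/2,\qquad s\le10L .
\end{equation}
Testing the first equation of \eqref{chan} with $a$ and with $v$ gives
\begin{equation}\label{en}
G=\nu\dot I+F,\qquad \frac\nu2\frac d{dt}\|v\|_a^2+\eta\int Q=FI\le\frac\eta2\int Q+\frac\eta2I^2\int\mu a'^2 .
\end{equation}
The Crocco variable $e=\theta-1+u^2/(2\eta)$ solves \eqref{lin} with $S=Gu/\eta$. Lemma \ref{Lgrad} therefore yields
\begin{equation}\label{BV}
\|u_\sigma(t)\|_1\le\|u_\sigma(t')\|_1+\frac C\nu\int_{t'}^t|G|,\qquad
\|e_\sigma(t)\|_1\le\|e_\sigma(t')\|_1+\frac C{\nu\eta}\int_{t'}^t|G|\,\|u_\sigma\|_1 .
\end{equation}
For $t\le-T$ we also test the second equation of \eqref{chan} with $\theta-1$. The quantity $E=\frac\nu{2\eta}\|v\|_a^2+\frac\nu8\|\theta-1\|_a^2$ satisfies $\dot E+\frac14(\|u_\sigma\|_2^2+\eta\|\theta_\sigma\|_2^2)\le CI^2$, and the dissipation dominates $\eta E/C$. Hence
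\begin{equation}\label{quiet}
\int_{t-1}^t\|U_\sigma\|_2^2\le C\eta^{-2}\sup_{t'\le t}I(t')^2\le C\eta^{18},\qquad t\le-T .
\end{equation}

The first lemma says that there is almost no friction before $s$ reaches $s^*$.

\begin{lemma}\label{Ldelay}
Fix $\delta\in(0,1)$. For small $\eta$, and all $t\ge-T$ with $s(t)\le(1-\delta)s^*$,
\[
\|v(t)\|_a^2+\eta\int_{-T}^t\!\int Q+\|F\|_{L^2(-T,t)}\le\eta^{\delta/2}.
\]
Moreover $\theta=1+o(1)$ for $t\le-g^2$.
\end{lemma}
\begin{proof}
By \eqref{quiet} we may start at a time in $[-T-1,-T]$ at which $\|U_\sigma\|_2\le C\eta^9$.

\underline{Step 1}. Suppose that $As(t)/\nu\le\Psi(\Theta)$ for a fixed number $\Theta$. Define $\bar\theta$ by $\nu\Psi(\bar\theta)=aa'^2s$, and put $\bar\mu=\bar\theta^b$, $\vt=\theta-\bar\theta$. Then $\bar\theta$ and $\bar\theta_\sigma$ are bounded, and $\bar\theta=1$ at $\sigma=0,1$. We claim that $\vt=o(1)$. Use $t/\nu$ as the time variable. Then $\nu=1$, $\int I^2\le C$, and the time interval has length at most $T'=\eta^{-1/50}$. As long as $|\vt|\le1$,
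\begin{align*}
\frac1{2\eta}\frac d{dt}\|v\|_a^2+\int\mu v_\sigma^2&=-I\int(\mu-\bar\mu)a'v_\sigma+I\int(\bar\mu a')_\sigma v\\
&\le\tfrac12\|v_\sigma\|_2^2+CI^2\big(\|\vt\|_a^2+\eta^{-1}\|v\|_a^2\big)+C\eta,\\
\frac d{dt}\|\vt\|_a^2+\eta\|\vt_\sigma\|_2^2&\le C\|v_\sigma\|_2^2+CI^2\|\vt\|_a^2+C\eta .
\end{align*}
Gr\"onwall's inequality gives
\begin{equation}\label{rel}
\eta^{-1}\|v\|_a^2+\|\vt\|_a^2+\int\|v_\sigma\|_2^2\,dt\le C\eta T' .
\end{equation}
In the variable $y=\sigma/\sqrt\eta$, the functions $\tilde v=v/\sqrt\eta$ and $z=\vt+\tilde v^2/2$ satisfy
\begin{align*}
a^{-1}\tilde v_t-(\mu\tilde v_y)_y&=(\mu Ia')_y+\eta^{-1/2}F,\\
a^{-1}z_t-(\mu z_y)_y&=(\mu\bar\theta_y+\mu Ia'\tilde v)_y+\mu Ia'\tilde v_y+(\mu-\bar\mu)I^2a'^2+\eta^{-1/2}F\tilde v .
\end{align*}
By \eqref{rel}, the norms of $\tilde v$, $\tilde v_y$, $\vt$ and $\eta^{-1/2}F$ in $L^2_{t,y}$ are at most $C\eta^{1/4}T'=o(1)$. Lemma \ref{Lst} gives first $\tilde v=o(1)$ and then $z=o(1)$. The claim follows by continuity, and \eqref{rel} gives the estimate of the lemma.

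Since $As/\nu=\Psi(1/\eta)s/s^*$, this step covers the case $b>1$. For every $b\ge1$ we have $s(-g^2)/\nu=o(1)$ by \eqref{sb}, so it also proves the last assertion.

\underline{Step 2}. Let $b=1$, and let $H=1+\int I^2\int\theta a'^2\,d\sigma dt$, integrated from the starting time. By \eqref{en}, $\frac\nu\eta\|v\|_a^2+\iint Q\le H$. Since $\theta\ge1$, the walls only remove heat, so $\nu\int(\theta-1)/a\le C\nu+H$. Hence $\dot H\le I^2(C+AH/\nu)$ and $H\le Ce^{As/\nu}\le C\eta^{\delta-1}$. It remains to use $F^2\le C\eta^2\int\theta\int Q$.
\end{proof}

\begin{lemma}\label{Lrough}
Let $p_0=\frac{2b+2}{2b+1}$. Then
\begin{gather}
\int_{-2g^2}^0\!\int(Q+\eta\Phi)\le C\eta^{-b},\qquad \|F/M\|_{L^{p_0}(-2g^2,0)}+\|\dot J_l\|_{L^{p_0}(-2g^2,0;C^1_x)}\le C,\label{r1}\\
\eta\theta\le C\eps^{-2},\qquad |F|+|G|\le CM\eps^{-2b-1}\qquad\text{for all }t .\label{r2}
\end{gather}
\end{lemma}
\begin{proof}
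Test the temperature equation with $\sigma(1-\sigma)$ and add \eqref{en} divided by $\eta$:
\[
\frac d{dt}\Big(\frac\nu{2\eta}\|v\|_a^2+\nu\int\frac{\sigma(1-\sigma)}a(\theta-1)\Big)+\frac14\int Q+2\eta\int\Phi\le C\int\mu\le\eta\int\Phi+C\eta^{-b}.
\]
At $t=-2g^2$ the bracket is at most $C/\eta$ by Lemma \ref{Ldelay}. This proves the first bound in \eqref{r1}. The bound for $F$ follows from $|F|\le C\eta\|Q\|_1^{1/2}(1+\|\Phi\|_1)^{b/(2b+2)}$.

If $l_0$ is finite, put $F_{l_0-1}=G_{l_0-1}$, and $F_l=G_l=0$ for $l<l_0-1$. By \eqref{lad} and \eqref{en},
\[
\sup_x|G_l-F_l|(t)\le C\eps\sum_{|j|\le1}\|G_{l+j}(g^jt)\|_{L^1_x}.
\]
By \eqref{qual}, $\|G_{l+j}(g^jt)\|_{L^1_x}$ grows at most like $g^{|j|}$. We may therefore iterate this inequality, and we obtain
\begin{equation}\label{neu}
M\big(\|\dot J_l(t)\|_{C^1_x}+\|\dot I_l(t)\|_{C^1_x}\big)\le C\sum_{j\in\mathbb Z}(C\eps)^{(|j|-2)_+}\|F_{l+j}(g^jt)\|_{L^1_x}.
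\end{equation}
On the right we use \eqref{quiet} before time $-T$, Lemma \ref{Ldelay} with $\delta=\frac12$ on $[-T,-L]$, and the bound for $F$ afterwards. This completes \eqref{r1}. It also shows that the integrals of $|\dot I|$ and $|G|/M$ over $(-T-1,0)$, and over any interval of length one, are at most $C$.

Now \eqref{BV} and \eqref{quiet} give $\|u_\sigma\|_1\le C/\eps$ and $\eta\|e_\sigma\|_1\le C/\eps^2$ at all times. This bounds $\theta$, and then $|F|\le C\eta\|\mu\|_\infty\|u_\sigma\|_1$. The bound for $G$ follows from \eqref{neu}.
\end{proof}

Next we show that cold channels shield the deeper ones.

\begin{lemma}\label{Lpast}
We have $\omega|J_l|=o(1)$ for $t\le-g^2$, and
\begin{equation}\label{past}
\|U_\sigma(t)\|_1\le|t|^{-1/m}O(\eta^\infty)\qquad\text{for }t\le-T .
\end{equation}
\end{lemma}
\begin{proof}
Let $\|\cdot\|_{(n)}$ be the $L^p$ norm over $t<-g^n$, $x\in\T$, with values in $L^2_\sigma$ when appropriate. Put $\Gamma_n=\sup_l\|G_l\|_{(n)}$ and $\Lambda_n=12\eta\sup_l\|J_l\|_{(n)}$. These are finite by \eqref{qual} and nonincreasing in $n$. By \eqref{lad},
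\begin{equation}\label{Jdot}
M\|\cD\dot J_l\|_{(n)}\le C\Gamma_{n-1}.
\end{equation}

\underline{Step 1}. Let $\varpi=6\sigma(1-\sigma)$ be the Poiseuille profile. The function $z=u-I\varpi$ has mean zero and, modulo constants in $\sigma$,
\begin{equation}\label{pois}
\nu a^{-1}z_t-\eta z_{\sigma\sigma}=-\nu a^{-1}\varpi\dot I+\eta((\mu-1)u_\sigma)_\sigma .
\end{equation}
Let $n\ge2$, so that $\mu-1=o(1)$. Since $\int\varpi'a'=12$, Lemma \ref{Lmax}, \eqref{en} and \eqref{Jdot} give
\[
\|G_l-12\eta I_l\|_{(n)}\le C\eps\Gamma_{n-1}+o(1)\Lambda_n,\qquad\text{hence}\qquad \Gamma_n\le2\Lambda_n+C\eps\Gamma_{n-1}.
\]
Rewrite \eqref{lad} as
\begin{equation}\label{stage}
\lambda^2M\cD\dot J_l+12\eta J_l=S_l:=\lambda^2G_{l-1}(t/g)+12\eta\lambda J_{l+1}(gt)-(G_l-12\eta I_l).
\end{equation}
As $g^{1/p}=\lambda^{-1/4}$, we have $\|S_l\|_{(n)}\le(\lambda^{7/4}+o(1))\Gamma_{n-1}+(\lambda+o(1))\Lambda_n$. By Lemma \ref{Lmult}, $\Lambda_n\le C_p\sup_l\|S_l\|_{(n)}$. Since $\lambda$ is small in terms of $C_p$,
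\begin{equation}\label{rec1}
\sup_l\|S_l\|_{(n)}\le2\lambda^{7/4}\Gamma_{n-1},\qquad \Gamma_n\le\lambda\Gamma_{n-1}\qquad(n\ge2).
\end{equation}

\underline{Step 2}. For $2\le n\le n_1$ we apply \eqref{mult2} with $t_2=-g^{n+1}$. As $\eta T/M\le\eps$, this gives $\Gamma_n\le\lambda\Gamma_n+C\eps\Gamma_{n-1}$. By \eqref{r2} and \eqref{rec1}, $\Gamma_1\le\lambda\Gamma_1+CM\eps^{-2b-1}$. Therefore
\begin{equation}\label{rec2}
\Gamma_n\le MC^n\eps^{n-2b-2}\quad(1\le n\le n_1),\qquad \Gamma_n\le\lambda^nO(\eta^\infty)\quad(n\ge n_1-1).
\end{equation}
For the second bound we used that $n_1$ is comparable to $\log(1/\eta)$ and that $\eps\to0$. By Lemma \ref{Lmult} and \eqref{Jdot},
\[
|J_l(t)|+\int_{t-1}^t\sup_x|\dot J_l|\le|t|^{-1/m}O(\eta^\infty),\qquad t\le-T .
\]
The same then holds for $I_l$, and \eqref{past} follows from \eqref{quiet} and \eqref{BV}.

\underline{Step 3}. If $g^n\le|t|\le g^{n+1}\le T$, then \eqref{Jdot} and \eqref{rec2} give $|J_l|\le O(\eta^\infty)+C^n\eps^{n-2b-3}$. So $\omega|J_l|=o(1)$ uniformly for $n\ge2b+4$. On the remaining bounded part of $\{t\le-g^2\}$ we integrate \eqref{lad} from $-T$. By \eqref{en} and Lemma \ref{Ldelay},
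\[
M|\cD(J_l(t)-J_l(-T))|\le C\nu_0+C\int_{-T}^{-g}(|F_{l-1}|+|F_l|)\le C\nu_0 .
\]
Hence $\omega|J_l|\le C\eps^{1/4}$ there.
\end{proof}

The next lemma shows that, as $\eta\to0$, a channel behaves like a switch.

\begin{lemma}\label{Lhot}
Take a sequence of ladders with $\eta\to0$, and fix $l$ and $x$. Suppose that the terminal times and $s^*$ converge and that $I$ converges uniformly, and keep the same names for the limits. Let $f$ be a weak limit point of $F/M$ in $L^{p_0}$ on $\{t>-2g^2\}$. There are $C_0,c_0>0$, depending only on $b$, such that:
\begin{enumerate}
\item[(a)] $f=0$ as long as $s<s^*$;
\item[(b)] $|f|\le C_0$ and $fI\ge0$;
\item[(c)] if $s(t')\ge s^*$, $t''-t'\ge1/g$ and $I\ge\frac1{20}$ on $[t',t'']$, then $\int_{t'}^{t''}f\ge c_0(t''-t')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C_b$ denote constants depending only on $b$. Along a subsequence, $\eta^b\int Q\,d\sigma$ converges to a nonnegative measure $q$ in time. By Lemma \ref{Ldelay}, $q=f=0$ and $u\to Ia$ as long as $s<s^*$. This proves (a).

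\underline{Step 1}. Let $\chi(t)\ge0$ be a test function with $\int\chi=1$, and let $\bar q=\int\chi\,dq$. Test the temperature equation with $\eta^b\chi$ times the Green function of $-\partial_\sigma^2$ with pole $\sigma$, which is at most $d(\sigma)^{1/4}d(\cdot)^{3/4}$. By \eqref{r1}, the time derivative contributes at most $Cd^{1/4}\nu\eta^b\int|\chi'|\|\theta\|_2=d^{1/4}O(\eps)$. Hence
\begin{equation}\label{green}
\int\chi\,(\eta(\theta-1))^{b+1}dt\le C_b\,d(\sigma)^{1/4}(\bar q+o(1))\qquad\text{for all }\sigma .
\end{equation}
Next test with $\phi/\mu$. For $\mathcal S=\nu\int\phi\Psi(\theta)/a$ we find
\begin{equation}\label{ent}
\dot{\mathcal S}\ge\int\phi u_\sigma^2-\int|\phi''|\,\eta(\theta-1),\qquad \limsup\iint\chi|\phi''|\,\eta(\theta-1)\le C_b\,\bar q^{\frac1{b+1}} .
\end{equation}
The second inequality follows from \eqref{green} and the choice of the exponent in $\phi$. By \eqref{r2}, $0\le\nu_0\Psi(\theta)\le1+o(1)$, so
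\begin{equation}\label{Sup}
0\le\mathcal S\le s^*\!\int\phi A/a+o(1).
\end{equation}
In particular $\iint\chi\phi u_\sigma^2$ is bounded. By the Cauchy--Schwarz inequality, $\|u\|_a^2\le C\int\phi u_\sigma^2$ and $I^2\le C_b\int\phi u_\sigma^2$. So $\|v\|_a^2$ is bounded in $L^1_{loc}$. Dividing \eqref{en} by $M$ and using $\nu/M\to0$, we obtain $q=fI$. Furthermore
\[
|F|/M\le\Big(\eta^b\int Q\Big)^{1/2}\Big(\int(\eta\theta)^ba'^2\Big)^{1/2},
\]
so \eqref{green} gives $\bar q\le3\int\chi|f|\le C_b\,\bar q^{\,1/p_0}$. As $\chi$ is arbitrary, (b) follows.

\underline{Step 2}. Let $\mathcal S$ now denote a weak-$*$ limit. We claim that it is nondecreasing. Put $\theta_1=(\eta\log(1/\eta))^{-1}$. By \eqref{r2}, replacing $\theta$ by $\min(\theta,\theta_1)$ changes $\mathcal S$ by $o(1)$. The function $\Psi(\min(\cdot,\theta_1))$ is concave and nondecreasing. So the derivative of the modified functional is at least $-\int|\phi''|\eta(\min(\theta,\theta_1)-1)$. This tends to zero in distributions by \eqref{green} and dominated convergence in $\sigma$, which proves the claim.

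As long as $s<s^*$, \eqref{ent} and lower semicontinuity give $\dot{\mathcal S}\ge I^2\int\phi a'^2$. Hence $\mathcal S\ge s^*\int\phi a'^2$ after time $t'$. By \eqref{Sup}, the oscillation of $\mathcal S$ after time $t'$ is at most $s^*\Delta(a)\le g^{-2}$. On $(t',t'')$, \eqref{ent} and Young's inequality give $\dot{\mathcal S}\ge C_b^{-1}-C_bq$, and $q\le3f$ there. Integration yields (c), since $g$ is large in terms of $b$.
\end{proof}

\begin{lemma}\label{Lreg}
Assertion (ii) of Proposition \ref{P1} holds.
\end{lemma}
\begin{proof}
In this proof $\eta$ is fixed and constants may depend on it.

\underline{Step 1}. By \eqref{r2} and its proof, each $z\in\{u,e\}$ solves \eqref{lin} with $\mu$ and $S$ bounded. The energy inequality bounds $\|z\|_a$. Lemma \ref{Lmax}, with a time cutoff, then bounds $z_\sigma$ in $L^q(t-1,t;L^2)$ for some $q>2$. Since $z^2\le d\|z_\sigma\|_2^2$, the mean of $z^2$ over $\{r/2<d<2r\}\times(t-r,t)$ is at most $Cr^{1-2/q}$. On this set $a$ is comparable to $r$, so the equation is uniformly parabolic after scaling. By the De Giorgi--Nash theorem \cite{LSU}, the rescaled H\"older norm of $z$ on a smaller set is at most $Cr^{1/2-1/q}$. Hence $u$, $e$ and $\mu$ are uniformly H\"older continuous up to $\sigma=0,1$. Now \eqref{past}, \eqref{neu} and Lemma \ref{Lgrad} give
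\begin{equation}\label{lip}
\|U_\sigma\|_\infty+|G|+|\dot J|+|\partial_x\dot J|\le C(1+|t|)^{-1/m}.
\end{equation}

\underline{Step 2}. In the rest of the proof $\partial_x$ stands for a difference quotient, so that all norms are finite. The vector $Z=(u_\sigma,e_\sigma)$ solves
\[
Z_t=\frac\eta\nu\Delta_a(\mu Z)+\Big(\dot I+\frac F\nu\Big)\Big(a',\frac{(au)_\sigma}\eta\Big).
\]
Testing with $Z$ gives $\int_{t-1}^t\|\sqrt aZ_\sigma\|_2^2\le C(1+|t|)^{-2/m}$. Apply $\partial_x$, test with $Z_x$, and use $\|\mu_x\|_{H^1}+|F_x|\le C\|Z_x\|_2$. We find
\[
\frac d{dt}\|Z_x\|_2^2\le C(1+\|\sqrt aZ_\sigma\|_2^2)\|Z_x\|_2^2+C\|\sqrt aZ_\sigma\|_2^2+C(1+|t|)^{-2/m}.
\]
Consequently
\begin{equation}\label{Zx}
\|Z_x(t)\|_2\le C\|Z_x(t')\|_2+C(1+|t|)^{-1/m},\qquad t-1\le t'\le t .
\end{equation}

\underline{Step 3}. Apply $\partial_x$ to \eqref{pois} and to the temperature equation, for $t<-g^n$. By \eqref{lip}, the differentiated nonlinear terms are bounded in $H^{-1}$ by $C\lambda^n\|U_{x\sigma}\|_2$. The terms containing $\partial_x\nu$ or $\partial_x\dot I$ are bounded in $H^{-1}$ by $C|t|^{-1/m}$. Put $\Lambda_n'=12\eta\sup_l\|\partial_xJ_l\|_{(n)}$. For large $n$, Lemma \ref{Lmax} gives
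\[
\|\partial_x\partial_\sigma(u-I\varpi,\theta)\|_{(n)}+\|\partial_x(G-12\eta I)\|_{(n)}\le C\lambda^n\Lambda_n'+C\lambda^{3n/4}.
\]
Differentiate \eqref{stage} and argue as for \eqref{rec1}. We obtain $\Lambda_n'\le\lambda\Lambda'_{n-1}+C\lambda^{3n/4}$ for $n\ge n_2$, where $n_2$ does not depend on the ladder. Since $\partial_x\dot J$ is bounded, comparing the times $t$ and $t-g^{n_2}$ gives $\Lambda'_{n_2-1}\le2\Lambda'_{n_2}+C$. Thus $\Lambda'_{n_2-1}\le C$, and $\Lambda_n'+\|U_{x\sigma}\|_{(n)}\le C\lambda^{3n/4}$ for $n\ge n_2$. We conclude by averaging \eqref{Zx} in $t'$, and by iterating it on $[-g^{n_2},0]$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{P1}.}
Assertion (i) follows from \eqref{past}, and (ii) is Lemma \ref{Lreg}. Suppose that (iii) or (iv) fails along a sequence $\eta\to0$. After an even shift of the indices and passage to a subsequence, it fails for a fixed $l$, and $l_0$, $t_1$ and all $c_j$ converge. Here $t_1$ has a finite limit, because otherwise all $\cA_j$ tend to zero by Lemma \ref{Lpast}.

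By Lemmas \ref{Lrough} and \ref{Lpast} we may assume that each $J_j$ converges uniformly to a limit vanishing for $t\le-g^2$, and that $\cA_j$ tends to the supremum of $\omega|J_j|$ over $t>-g^2$. Also $F_j/M$ and $G_j/M$ have a common weak limit $f_j(t,x)$. The conclusions of Lemma \ref{Lhot} are linear inequalities in $f$, so by Fatou's lemma $f_j(\cdot,x)$ satisfies them for a.e. $x$. From now on $0\le x\le\pi$. By \eqref{sb} and the choice of $h$, $f_j$ is supported in $\{t\ge-L,\ \frac12\le x_j\le\frac32\}$. Put
\[
Y_{j+1}(t)=\cD^{-1}\int_{-\infty}^tf_j(t'/g)\,dt',\qquad Y_{l_0}=\chi_0(t)j_0(x_{l_0}).
\]
These functions are bounded uniformly in $j$, and \eqref{lad} becomes $J_j(t)=Y_j(t)-\lambda^{m-2}Y_{j+1}(gt)$. Since $|J_j|\le2$,
\begin{equation}\label{Y}
|Y_j|\le3,\qquad |J_j-Y_j|+|I_j-Y_j|\le3\lambda .
\end{equation}
This proves the claims about $l_0$, with room to spare. The Green function of $\cD$ on $(0,\pi)$ shows that
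\begin{equation}\label{xi}
Y_j=\xi_j(t)\,x_j\ \text{ for }x_j\le\tfrac32,\qquad \dot\xi_{j+1}(t)=\frac1\pi\int_0^\pi x_jf_j(t/g,x)\,dx,\qquad |\xi_j|\le2 .
\end{equation}

Let $t_*$ be the first time at which $s_l=s_l^*$ for some $x$, or the terminal time if there is none. Then $Y_{l+1}=0$ up to time $gt_*$. Up to that time \eqref{Y} gives $s_{l+1}\le10g^{-2}+9\lambda^2L<c_-/4$, so $f_{l+1}=0$. Consequently
\begin{equation}\label{before}
J_{l+1}(gt)=0\quad\text{and}\quad I_l=Y_l\qquad\text{for }t\le t_* .
\end{equation}
If $c_l=c_+$, then $s_l^*\ge20L$, so $t_*$ is the terminal time and $\cA_{l+1}\to0$. This gives (iii).

Now let $t_1=0$ and $\cB_l\ge\frac14$. Then $\xi_l(0)\ge\frac15$. As $|\dot\xi_l|\le C_0$ on $[-1,0]$,
\[
\xi_l\ge\tfrac16\quad\text{and}\quad I_l\ge\tfrac1{20}\qquad\text{for }-\bar t\le t\le0,\quad \tfrac12\le x_l\le\tfrac32 .
\]
By \eqref{xi} and \eqref{before}, $\int_{-\infty}^{t_*}\xi_l^2\le c_l$. If $t_*<0$, then equality holds, and $s_l(t_*)=s_l^*$ on the whole interval $\frac34\le x_l\le\frac54$. If we had $t_*\le-L/g$, then Lemma \ref{Lhot}(b),(c) would give
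\[
\xi_{l+1}(0)-\xi_{l+1}(-L)\ge\frac g\pi\cdot\frac12\cdot\frac{c_0L}g=\frac{15}\pi>4,
\]
contrary to \eqref{xi}. So $t_*>-L/g$, and $c_l\ge(\bar t-L/g)/36>2c_-$.

It also follows that $f_l\ge0$, and that $J_{l+1}=0$ for $t\le-L$. Hence $\lim\cA_{l+1}=\sup|J_{l+1}|$. Since $Y_{l+1}$ is nondecreasing in $t$ and concave in $x$, we have $0\le Y_{l+1}\le\pi\xi_{l+1}(0)$. If $\cA_{l+1}\ge1$, then \eqref{Y} gives $\lim\cB_{l+1}\ge(1-3\lambda)/\pi-3\lambda>0.3$. So (iv) does not fail either. \hfill$\square$

\section{A Priori Estimates for the Full System}\label{S4}

We fix $\eta$ as in Proposition \ref{P1}. Let $k_0$ be a large even integer, let $K\ge2k_0$, and let $c_l\in[c_-,c_+]$ for $k_0\le l<2K$. Put
\[
w_l=\lambda^l,\qquad \tau_l=w_l^m,\qquad C_l=\{w_l<y<2w_l\},\qquad H_l=\{2w_l\le y\le w_{l-1}\}.
\]
In the channel $C_l$ we write $\sigma=y/w_l-1$. We define a smooth positive density $\rho_*$ by
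\begin{align*}
\rho_*&=\varrho_l:=\frac{M\tau_l}{\eta w_lw_{l-1}^2(w_{l-1}-2w_l)}&&\text{in }H_l,\quad k_0\le l\le2K,\\
\rho_*&=\frac{\tau_l\,\nu_l(x)}{\eta w_l^2a(\sigma)}&&\text{in }C_l\cap\{d(\sigma)\ge2/l\},\quad k_0\le l<2K .
\end{align*}
In $C_l\cap\{d\le1/l\}$ it takes its value in the adjacent heavy layer. We put $\rho_*=\varrho_{2K}$ for $y\le2w_{2K}$, and $\rho_*=w_{k_0}^{m-5/2}$ for $y\ge w_{k_0-1}+w_{k_0}/k_0$. In the remaining strips we interpolate $\log\rho_*$ by a rescaled fixed cutoff function. Thus $\varrho_l$ is comparable to $w_l^{m-4}$, and $\rho_*\ge w_l^{m-2}/C$ in $C_l$. Moreover
\begin{equation}\label{rho}
|\partial_x\log\rho_*|+|\partial_x^2\log\rho_*|\le C,\qquad |\partial_y\log\rho_*|+|\partial_x\partial_y\log\rho_*|\le Cy^{-13/12},
\end{equation}
and $\|\rho_*\|_{W^{1,\infty}}\to0$ as $k_0\to\infty$. We denote by $H$ the complement of the channels. The letter $E$ in a sum or supremum ranges over the channels and $H$.

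Let $U=(u,\theta)$. We start from $\rho=\rho_*$, $U=(0,1)$ for $t\le-2\tau_{k_0}$, and add to the momentum equation the radial force
\[
{\bf f}=-\varrho_{k_0}\eta^{-1/2}w_{k_0}\,\partial_t[\chi_0(t/\tau_{k_0})]\,j_0'(x)\,\beta(y/w_{k_0})\,\frac X{|X|}.
\]
Here $\beta$ is a fixed bump function such that $\beta(y/w_{k_0})$ is supported in $H_{k_0}$ and has mean value $1$ there. The force vanishes for $t\ge-\tau_{k_0}$ and serves only to prepare the initial data.

The solution is symmetric under $x\mapsto-x$. Hence the tangential and radial velocities are $\partial_y\psi$ and $u^r=-\partial_x\psi/(1+y)$, where $\psi$ is odd in $x$ and vanishes on $\partial\Omega$. We rescale in the $l$-th cell as follows. The pair $U_l(t,x,\sigma)$ is $(\eta^{1/2}\partial_y\psi,\theta)$ in $C_l$ at time $\tau_lt$. The function $J_l(t,x)$ is the mean in $y$ of $\eta^{1/2}\psi/w_l$ over $H_l$ at time $\tau_lt$. As before, $\cA_l=\sup\omega|J_l|$.

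\subsection{Bootstrap Argument}

Consider a smooth solution for $t\le t_1$, where $t_1\le-\tau_K$. Put $w=|t|^{1/m}$, and define $k=k(t)$ by $\tau_{k+1}<|t|/2\le\tau_k$. For a function $f$ on $\Omega$ and a function $\varphi(t,x)$, set
\[
[f]^2(t,x)=w\int_0^1\Big(|\nabla f|^2+\frac{\rho_*}{|t|}|f|^2\Big)dy,\qquad \Av\varphi=\sup_{t\le t_1}\int_{2t}^t\!\int_\T\varphi\,dx\,\frac{dt'}{|t'|}.
\]
Let $W_1=tU_t$, $W_2=t^2U_{tt}$, $W_3=tU_{tx}$, and
\[
N_i^2=\Av[W_i]^2+\sup_{t\le t_1}\frac w{|t|}\|\sqrt{\rho_*}W_i\|_{L^2}^2 .
\]

\begin{proposition}\label{P2}
There is $R\ge1$ such that the following holds for all large $k_0$, uniformly in $K$, $(c_l)$ and $t_1$. Suppose that, up to time $t_1$, all $\cA_l\le2$ and
\begin{equation}\label{boot}
\left\{\begin{array}{l}
N_1,\ N_2,\ N_3\le2R,\\[1mm]
|\rho/\rho_*-1|+|\partial_x\log(\rho/\rho_*)|+|\nabla\rho|\le\frac12,\\[1mm]
\eta^{1/2}|u|+\theta-1\le\eta^{10}\quad\text{in }C_l\text{ for }t\le-T\tau_l .
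\end{array}\right.
\end{equation}
Then \eqref{boot} holds with all right-hand sides divided by $2$.
\end{proposition}

We assume these hypotheses for the rest of the section. Constants $C$ may now depend on $\eta$, but not on $R,k_0,K,(c_l),t_1$. Constants $C_R$ may also depend on $R$. The symbol $o(1)$ refers to $k_0\to\infty$ with $R$ fixed. Define
\[
\Xi=w^{\frac1{2m}}\ \text{ in }H,\qquad \Xi=w^{\frac1{2m}}+\min\big(\lambda^{|l-k|/2},\ (\lambda^{l-k}d(\sigma))^{1/2}\big)\ \text{ in }C_l .
\]
For a set $S$ of radii put $\|f\|_S=\|\sup_{y\in S}|f|\,\|_{L^2_x}$.

\begin{lemma}\label{Ltrace}
Every $f$ satisfies $|f|\le C\,\Xi\,[f]$. Moreover, for $t'<t\le t_1$ and every $S$,
\begin{gather}
w\|\nabla U\|_{L^2}^2+w\|\nabla U_x\|_{L^2}^2+w\sum_E\sup_x\int_E|\nabla U|^2dy\le CR^2,\label{t1}\\
\|U(t)-U(t')\|_{L^\infty(S)}+\|U_x(t)-U_x(t')\|_S\le CR\int_{t'}^t\sup_S\Xi\,\frac{dt''}{|t''|}.\label{t2}
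\end{gather}
In the time variable of the $l$-th cell,
\begin{equation}\label{t3}
\|J_l\|_{H^1_x}+|t|^{1/2}\|\dot J_l\|_{H^2_x}\le CR|t|^{-\frac1{2m}} .
\end{equation}
\end{lemma}
\begin{proof}
On an interval of length $\ell$ on which $\rho_*\ge w^{m-2}/\gamma$, the one-dimensional Sobolev inequality gives $f^2\le C(\sqrt\gamma+\gamma w/\ell)[f]^2$. This proves the first claim in the outer region, in $C_l$ for $l\le k$, and in $H_l$ for $w_l\ge w_k^{1+1/m}$. Every other point of $H$ is within distance $Cw^{1+1/m}$ of such a layer. The remaining bounds follow from $|f(y)-f(y')|\le(|y-y'|/w)^{1/2}[f]$.

To get \eqref{t1} and \eqref{t2}, integrate $U_t$ and $U_{tx}$ over dyadic time intervals and use $H^1(\T)\subset L^\infty(\T)$. The sum in \eqref{t1} is geometric because $w$ decreases. The bound for $J_l$ follows from \eqref{t1} and $|\psi|\le y^{3/2}\|\psi_{yy}\|_{L^2_y}$. The bound for $\dot J_l$ follows from those for $\sqrt{\varrho_l}\,u^r_t$ and $\sqrt{\varrho_l}\,u^r_{tx}$ in $L^2(H_l)$.
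\end{proof}

We record what \eqref{t2} implies. First, $|U|\le CR$ and $\|U_x\|_{(0,1)}\le CR\log(1/w)$. Second, $\|U-(0,1)\|_{L^\infty(H)}+\|U_x\|_H=o(1)$. Third, for $S=C_l$ the times with $|k-l|>n$ contribute at most $CR\lambda^{n/2}+o(1)$.

\begin{lemma}\label{Ldens}
There is an absolute constant $m_0$ such that $\|U\|_{H^2}+\|U_x\|_{H^2}\le C_Rw^{-m_0}|t|^{-1/2}$. The integral $\int^{t_1}\|\nabla u\|_{L^\infty}dt$ and the left-hand side of the second line of \eqref{boot} are $o(1)$.
\end{lemma}
\begin{proof}
We write $\lesssim$ for inequalities up to a factor $C_Rw^{-m_0}$, where $m_0$ may change from line to line but does not depend on $m$. Normalize $\tilde P=P/\mu$ to have mean zero. Then
\begin{align*}
-\Delta u+\nabla\tilde P&=\mu^{-1}({\bf f}-\rho u_t-\rho u\cdot\nabla u)+(2D(u)-\tilde P\,{\rm Id})\nabla\log\mu,\\
-\Delta\theta&=-\mu^{-1}\rho(\theta_t+u\cdot\nabla\theta)+2|D(u)|^2+\nabla\theta\cdot\nabla\log\mu .
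\end{align*}
The norms of $\rho U_t$ and $(\rho U_t)_x$ in $L^2$ are $\lesssim|t|^{-1/2}$. By the momentum equation in $H^{-1}$, so are those of $\tilde P$ and $\tilde P_x$. From \eqref{t1} and the one-dimensional Sobolev inequality,
\[
\|f\nabla U\|_{L^2}^2\lesssim\|f\|_{L^2}\|f\|_{H^1},\qquad \|\theta_x\nabla U\|_{L^2}\lesssim1,\qquad \|\theta_x\rho U_t\|_{L^2}\lesssim|t|^{-1/2}.
\]
The $H^2$ estimates for the Stokes and Neumann problems now give $\|U\|_{H^2}+\|\tilde P\|_{H^1}\lesssim|t|^{-1/2}$. Differentiate in $x$, and use in addition $\|f\|_{L^\infty}^2\le C\|f\|_{H^1}(\|f\|_{H^1}+\|f_x\|_{H^1})$ for $f=\nabla U,\tilde P$. This gives the same bound for $U_x$ and $\tilde P_x$.

It follows that the right-hand sides and their $x$-derivatives have $L^4$ norms whose means over $(2t,t)$ are $\lesssim|t|^{-2}$. The same holds for $\|(u,u_x)\|_{W^{2,4}}$. Interpolating with $H^2$, the mean of $\|(u,u_x)\|_{W^{2,24/11}}$ is $\lesssim|t|^{-3/4}$. If $m$ is large, summation over dyadic intervals gives
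\[
\int^{t_1}\gamma\,dt=o(1),\qquad \gamma(t):=\|(u,u_x)\|_{C^{1,1/12}} .
\]
Since $u^r=\partial_yu^r=0$ at $y=0$, we have $|u^r|+|\partial_xu^r|\le C\gamma y^{13/12}$. Let $(\tilde x,\tilde y)$ be the initial position of the particle at $(x,y)$. This map is $o(1)$-close to the identity in $C^1$. Also $(\partial_t+u\cdot\nabla)\partial_x\tilde y=-u_x\cdot\nabla\tilde y$, so $|\tilde y-y|+|\partial_x\tilde y|\le o(1)y^{13/12}$. As $\rho=\rho_*(\tilde x,\tilde y)$, the last claim follows from \eqref{rho}.
\end{proof}

\begin{lemma}\label{Lcomp}
Take a sequence of solutions satisfying the hypotheses of Proposition \ref{P2} with $k_0\to\infty$, and even integers $k_1\ge k_0$ such that $t_1/\tau_{k_1}$ is bounded. Renumber the cells by $l\mapsto l-k_1$. Then a subsequence converges to a ladder, in the following sense. Each $J_l$ converges uniformly. On compact intervals of negative times, $U_l$ converges uniformly and $w_l\nabla U$ converges in $C_{t,x}L^2_{loc}(0,1)$. The only nonzero components of the latter limit are $\eta^{-1/2}\partial_\sigma u_l$ and $\partial_\sigma\theta_l$.
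\end{lemma}
\begin{proof}
We extend all functions by constants in time after the terminal time. The bounds on $N_1,N_3$ and Lemma \ref{Ltrace} show that $U$ is bounded in $H^1_tH^1_xH^1_\sigma$ in each cell, locally in time. This gives uniform convergence of $U_l$, and \eqref{t3} gives that of $J_l$. By \eqref{t2}, $w_l(|U_x|+|u|)\to0$ in $L^2_{x,\sigma}$. Together with $\dive u=0$, this shows that $u^r$ and the other components of $w_l\nabla U$ tend to zero. Since $U\to(0,1)$ on $H$, we obtain the boundary values and the first relation in \eqref{lad}. Properties \eqref{qual} and \eqref{hyp} are inherited.

Test the momentum equation with the field whose stream function is $\varphi(x)\zeta(\sigma)$, where $\zeta$ is supported in a fixed compact subset of $(0,1)$. At each time,
\[
\Big|\iint\mu\,\partial_\sigma u_l\,\varphi\,\zeta''\Big|\le C_{R,\varphi}\|\zeta\|_{H^1}+o(1)\|\zeta\|_{H^2}.
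\]
So each Fourier coefficient in $x$ of $\mu\partial_\sigma u_l$ is compact in $L^2_{loc}$. By the temperature equation, each Fourier coefficient of $\mu\partial_\sigma\theta_l$ is bounded in $W^{1,1}_{loc}$. Equicontinuity in $(t,x)$ then gives the stated convergence of the gradients. Using Lemma \ref{Ldens}, we pass to the limit and obtain \eqref{chan}, with $G_l$ independent of $\sigma$.

For the second relation in \eqref{lad}, use the stream function $\eta^{3/2}w_l^2\varphi(t/\tau_l,x)\zeta(y/w_l)$ and the rescaled time. Here $\zeta$ is compactly supported, $\zeta=1$ on $H_l$, and $\zeta'$ is compactly supported in $C_l\cup C_{l-1}$. By \eqref{chan}, the viscous term and the tangential inertia converge to $\iint\varphi\,(G_l(t)-\lambda^2G_{l-1}(t/g))$. The radial inertia of $H_l$ converges to $\lambda^2M\iint\partial_x\dot J_l\,\varphi_x$, by the choice of $\varrho_l$. By the bound on $N_1$, the radial inertia of any other set $S$ is at most $C_R(w_l^{3-m}\sup_x\int_S\rho_*dy)^{1/2}$. This is $o(1)$ for the two channels. The convective term is $o(1)$ as well.

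For the first heavy layer we let the cutoff decrease to zero on $\frac14<y<\frac34$. The outer region has mass $o(w_{k_0}^{m-3})$, so it contributes $o(1)$, and the force produces the prescribed $G_{l_0-1}$.
\end{proof}

The following lemma expresses that high angular frequencies are not passed from one channel to the next.

\begin{lemma}\label{Lhigh}
In Lemma \ref{Lcomp}, $w_l\nabla U_x$ converges in $C_tL^2_xL^2_{loc}(0,1)$ on compact intervals of negative times.
\end{lemma}
\begin{proof}
We work in the variables of the $l$-th cell. We write $\nabla$ for $w_l\nabla$, divide the density by $\tau_l/w_l^2$, and use $L^2_{x,\sigma}$ norms. Let $\Pi_N$ be the identity minus a mollification in $x$ at scale $1/N$. Put $W=(v,\vt)=\Pi_NU_x$ and $\varphi=\Pi_N\psi_x/w_l$. Call a quantity \emph{negligible} if its upper limit along the sequence tends to zero as $N\to\infty$. Since $\nabla U$ converges and $\nabla U_{tx}$ is bounded in $L^2$, it suffices to show that $\nabla W$ is negligible in $L^2_{t,x}L^2_{loc}$. We work on a time interval $[-t_*,t']$, with $t'<0$ fixed and $t_*$ large.

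\underline{Step 1}. The traces of $W$ and $\varphi$ at $\sigma=0,1$ are negligible in $L^2_x$. For $W$ this follows from $\|U_x\|_H=o(1)$. Up to $o(1)$, the traces of $\varphi$ are multiples of $\Pi_N\partial_xJ_l$ and $\Pi_N\partial_xJ_{l+1}$. By \eqref{t3}, for any $t''<t$, the function $\partial_xJ_l(t)$ is the sum of $\partial_xJ_l(t'')$, whose norm is at most $CR|t''|^{-1/(2m)}$, and of a function bounded in $H^1_x$. Let $N\to\infty$ and then $t''\to-\infty$.

\underline{Step 2}. Given $\delta>0$, choose a logarithmic cutoff $\zeta\in C_c^\infty(0,1)$, equal to $1$ on a given compact set, with $0\le\zeta\le1$ and $d|\zeta'|+d^2|\zeta''|\le\delta$. Apply $\Pi_N\partial_x$ to the equations. On the support of $\zeta$, $W$ solves the linearized equations with density $\rho_*$ and without convection, up to errors that are negligible in $L^2_tH^{-1}$. Indeed, $\theta$, $\nabla U$ and $|\nabla U|^2$ are bounded in $C^{1/2}_x$ with values in $L^\infty_\sigma$, $L^2_\sigma$ and $L^1_\sigma$ respectively, so the commutators with $\Pi_N$ are $O(N^{-1/2})$. The terms $\Pi_N(\rho_xU_t)$ and $\Pi_N(\rho U_{tx})-\rho_*W_t$ are negligible by Lemma \ref{Ldens} and the bound on $N_3$.

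Test with $\zeta^2\vt$ and with the field whose stream function is $\zeta^2\varphi$. The norms of $\nabla W$, $\vt\nabla U$ and $\sqrt{\rho_*}W_t$ are bounded on our interval. Korn's and Young's inequalities give, up to negligible terms,
\begin{gather*}
\frac d{dt}\|\sqrt{\rho_*}\zeta W\|^2+c\|\nabla(\zeta W)\|^2\le C_R\iint|\nabla U|^2\zeta^2\vt^2+C_{R,t_*}(\mathcal E+\mathcal E^2),\\
\mathcal E=\|\zeta'W\|+\|(\zeta^2)''\varphi\|+\|\sqrt{\rho_*}\zeta'\varphi\| .
\end{gather*}
On the support of $\zeta$ we have $\rho_*\le C/d$. By Hardy's inequalities and Step 1, $\mathcal E\le C\delta\|\nabla W\|$ up to a negligible term.

\underline{Step 3}. By \eqref{t1}, the first term on the right is at most $C_R|t|^{-1/m}\|\zeta\vt\|\,\|\nabla(\zeta\vt)\|$. By Poincar\'e's inequality it is absorbed when $|t|$ exceeds a constant depending on $R$. Hence the Gr\"onwall factor is independent of $t_*$ and $\delta$. By \eqref{t1} again, the value of $\|\sqrt{\rho_*}\zeta W\|^2$ at $-t_*$ is at most $C_Rt_*^{-1/m}+o(1)$. Thus
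\[
\int_{-t_*}^{t'}\|\nabla(\zeta W)\|^2dt\le C_Rt_*^{-1/m}+C_{R,t_*}\delta+\text{negligible terms}.
\]
Let $\delta\to0$ and then $t_*\to\infty$.
\end{proof}

\subsection{Time-Weighted Estimates}

We now use Proposition \ref{P1} to remove the dependence on $R$ from the coefficients. Let $\Sigma_n(t)$ be the union of the sets $C_l\cap\{d\ge1/n\}$ over $|l-k(t)|\le n$. Outside $\Sigma_n$ we have $\Xi\le Cn^{-1/4}+o(1)$.

\begin{lemma}\label{Lcoef}
For large $k_0$, the third line of \eqref{boot} holds with $\frac12\eta^{10}$. Moreover, for all $t\le t_1$ and all $f$,
\begin{gather}
\|U\|_{L^\infty}+\sup_E\|\theta_x\|_E+w\sum_E\sup_x\int_E\Xi^2|\nabla U|^2dy+w\|\Xi\nabla U_x\|_{L^2}^2\le C,\label{c1}\\
w\int|\nabla U|^2f^2dy\le C\sup_yf^2+CR^{-2}[f]^2 .\label{c2}
\end{gather}
\end{lemma}
\begin{proof}
Fix $n$. Argue by contradiction, using Lemmas \ref{Lcomp} and \ref{Lhigh}. For large $k_0$, the bounds of Proposition \ref{P1}(i),(ii) then hold up to arbitrarily small errors in the cells $|l-k|\le n$, in the topologies of those lemmas. Since $\sum_{j\in\mathbb Z}\lambda^{-j}(1+g^j)^{-3/(2m)}<\infty$, we get
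\begin{equation}\label{core}
w\sum_E\sup_x\int_{E\cap\Sigma_n}|\nabla U|^2dy+w\|\nabla U_x\|^2_{L^2(\Sigma_n)}\le C,
\end{equation}
with $C$ independent of $n$ and $R$. In these cells we also get $|U|\le C$ and the improved third line of \eqref{boot}. Integrating $\partial_y\theta_x$ from the adjacent heavy layer, and using \eqref{t1} where $d<1/n$, we get $\|\theta_x\|_{C_l}\le C+CR\lambda^{(l-k)/2}n^{-1/2}$. As the margin $1/n$ can be replaced by any smaller number, $\|\theta_x\|_{C_l}\le C$ for $|l-k|\le n$.

Now choose $n\ge R^8$ so large that $CR\lambda^{n/2}\le\eta^{10}/8$. The times with $|l-k|>n$ are then covered by \eqref{t2}. Finally, on $\Sigma_n$ we use \eqref{core}, and outside it we use \eqref{t1}, Lemma \ref{Ltrace} and $\Xi^2\le CR^{-4}$. This gives \eqref{c1} and \eqref{c2}.
\end{proof}

\noindent{\bf Proof of Proposition \ref{P2}.}
By Lemmas \ref{Ldens} and \ref{Lcoef}, it remains to bound the $N_i$ by a constant independent of $R$. Let $\vt_i$ be the temperature component of $W_i$.

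\underline{Step 1}. Apply $\partial_t$, $\partial_t^2$ or $\partial_t\partial_x$ to the equations for $U$, and test with the same derivative of $U$. Integrate from the initial time. The contributions of earlier dyadic intervals form a geometric series, and we obtain
\begin{equation}\label{Ni}
N_i^2\le C\Av\Big(w\int\big(|\nabla U|^2\vt_i^2+\mathcal R_i\big)dy\Big)+CN_i+o(1).
\end{equation}
Here $\mathcal R_1=0$, and
\begin{align*}
\mathcal R_2&=\vt_1^2|\nabla W_1|^2+\vt_1^4|\nabla U|^2+|\nabla W_1|^2|\vt_2|,\\
\mathcal R_3&=\vt_1^2|\nabla U_x|^2+\theta_x^2|\nabla W_1|^2+\vt_1^2\theta_x^2|\nabla U|^2+|\nabla W_1||\nabla U_x||\vt_3|+|t|^{-1}\rho|W_2||W_3| .
\end{align*}
The last term of $\mathcal R_3$ comes from $|\rho_x|\le C\rho$, and the term $CN_i$ comes from the force.

The $o(1)$ collects the convective terms and those with time derivatives of $\rho$. In the latter we substitute $\rho_t=-\dive(\rho u)$ and integrate by parts whenever $\rho$ is differentiated twice, so that only the bounded quantities $\rho,\nabla\rho$ remain. After normalization there are two kinds of terms. Those of the first kind carry the factor $w$ but contain only one gradient of $U$, $U_x$ or $W_j$. Those of the second kind carry an additional factor $|t|$ and contain at most one factor $\nabla^2U$. By Lemmas \ref{Ltrace} and \ref{Ldens} they are bounded by $C_Rw^{1/2}\log(1/w)$ and $C_R|t|^{1/2}w^{-m_0}$ respectively, with $m_0$ absolute. Both are $o(1)$ if $m$ is large.

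\underline{Step 2}. For $\delta>0$, Lemma \ref{Ltrace} and one-dimensional interpolation give an $n=n(\delta)$ such that
\[
\sup_yf^2\le\delta[f]^2+C_\delta w^{-1}\int_{\Sigma_n}f^2dy .
\]
On $\Sigma_{2n}$ the functions $\Xi$ and $w^2\rho/|t|$ are bounded above and below in terms of $\delta$. Let $\zeta$ be a cutoff equal to $1$ on $\Sigma_n$ and supported in $\Sigma_{2n}$. At each time, test the temperature equation with $\zeta^2\vt_1$, its $t$-derivative with $\zeta^2\vt_2$, and its $x$-derivative with $\zeta^2\vt_3$. By \eqref{c1},
\[
\Av\Big(w^{-1}\!\int_{\Sigma_n}\vt_i^2dy\Big)\le C_\delta b_iN_i+o(1),\qquad b_1=1,\quad b_2=b_3=1+N_1 .
\]
With \eqref{c2} and $N_i\le2R$, the first term of \eqref{Ni} is at most $C\delta N_i^2+C_\delta b_iN_i+C$. We fix $\delta$ small. It follows that $N_1\le C$, and then that
\begin{equation}\label{Ni2}
N_i^2\le C+C\Av\Big(w\int\mathcal R_i\,dy\Big),\qquad i=2,3 .
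\end{equation}

\underline{Step 3}. Interpolation in $x$ and in $t$ gives
\[
\Av\big(\sup_x[W_1]^2\big)+\Av\Big(w\sum_E\sup_x\int_E|\nabla W_1|^2dy\Big)\le C(1+N_3),\qquad \sup_t\int[W_1]^2dx\le C(1+N_2).
\]
Hence $\Av[W_1]^4\le C(1+N_2)(1+N_3)$. Since $w\int\mathcal R_2dy\le C[W_1]^4+C[W_1]^2[W_2]$, inequality \eqref{Ni2} yields $N_2\le C(1+N_3)$. Testing the $t$-differentiated equations with $U_{tt}$ gives
\[
\Av\Big(\frac w{|t|}\int\rho|W_2|^2dy\Big)\le C+CN_1N_2\le C(1+N_3).
\]
Now use \eqref{c1} and $|\vt_i|\le C\Xi[W_i]$. The first three terms of $\mathcal R_3$ contribute at most $C(1+N_3)$, and the last two at most $C(1+N_3)^{1/2}N_3$. So $N_3^2\le C+CN_3^{3/2}$. Thus all $N_i$ are bounded by a constant independent of $R$, and we take $R$ larger than this constant. \hfill$\square$

\section{Finite-Time Blow-up}\label{S5}

We fix $R$ as in Proposition \ref{P2}. For a solution that exists up to time $-\tau_K$, let $\cB_l$ be the value of $J_l$ at that physical time and at $x_l=1$. We first transfer the rest of Proposition \ref{P1} to the full system.

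\begin{lemma}\label{Ltrans}
For large $k_0$, every solution satisfying the hypotheses of Proposition \ref{P2} has the following properties.
\begin{enumerate}
\item[(a)] $\cA_{k_0}<\frac32$. If $c_l=c_+$, then $\cA_{l+1}\le\frac12$.
\item[(b)] Let $t_1=-\tau_K$ and $k_0\le l\le K-k_0$. Then $\cB_{k_0}\ge\frac14$. If $\cB_l\ge\frac14$, then $c_l>c_-$. If in addition $\cA_{l+1}\ge1$, then $\cB_{l+1}\ge\frac14$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a claim fails at an index $l$ along a sequence $k_0\to\infty$. If $t_1/\tau_l\to-\infty$, then $\cA_l,\cA_{l+1}\to0$ by \eqref{t3}, and (a) holds. Otherwise we apply Lemma \ref{Lcomp} with $k_1=l$ or $l-1$. The quantities $\cA_j$ and $\cB_j$ converge because the $J_j$ converge uniformly. In case (b) the limit ladder has terminal time $0$. This contradicts Proposition \ref{P1}(iii) or (iv).
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.}
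Fix a large $k_0$.

\underline{Step 1: choice of the parameters}. Fix $K$, and let $c=(c_l)$ range over the cube $[c_-,c_+]^{2K-k_0}$. Let $\cA_l(t)$ be the amplitude computed up to the physical time $t$, and let $\cA(t)=\max_l\cA_l(t)$. These functions are continuous and nondecreasing. By Proposition \ref{P2}, Lemma \ref{Ldens} and the local theory, the solution exists and satisfies \eqref{boot} until the first time $t_1(c)$ at which $\cA=2$ or $t=-\tau_K$. Put
\[
\alpha_l(c)=\sup_{t\le t_1(c)}\min\big(1,\,4-2\cA(t)\big)\,\cA_l(t).
\]
The first factor is nonincreasing and vanishes when $\cA=2$. So continuous dependence of solutions shows that $\alpha_l$ is continuous. Consider the map that sends each $c_l$ to the point of $[c_-,c_+]$ nearest to $c_l+\alpha_{l+1}(c)-1$. By Brouwer's theorem it has a fixed point. At this point,
\[
\alpha_{l+1}>1\ \Longrightarrow\ c_l=c_+,\qquad\qquad \alpha_{l+1}<1\ \Longrightarrow\ c_l=c_- .
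\]
The first case is excluded by Lemma \ref{Ltrans}(a). If $\cA$ reached $\frac32$, then at the first such time some $\cA_l$ with $l>k_0$ would equal $\frac32$, which would give $\alpha_l\ge\frac32$. Hence $\cA<\frac32$, $t_1(c)=-\tau_K$ and $\alpha_l=\cA_l$. In particular, $c_l>c_-$ implies $\cA_{l+1}=1$. Lemma \ref{Ltrans}(b) and induction give
\begin{equation}\label{B}
\cB_l\ge\tfrac14\qquad\text{for }k_0\le l\le K-k_0 .
\end{equation}

\underline{Step 2: the limit $K\to\infty$}. Along a subsequence each $c_l$ converges. Then $\rho_*$ converges to a Lipschitz function that is positive for $y>0$ and vanishes at $y=0$. The estimates of Section \ref{S4} are uniform in $K$. On compact intervals of negative times they bound $U$ in $L^\infty H^2$, $U_t$ in $H^1_tH^1$, and $\rho$ in $L^\infty W^{1,\infty}$. So a subsequence converges to a solution for $t<0$, which satisfies $\frac12\rho_*\le\rho\le\frac32\rho_*$ and solves the unforced system on $[-\tau_{k_0},0)$. Since $\rho U_t$ is locally bounded in $H^1$, elliptic regularity gives $U\in L^\infty_{loc}H^3$ and $P\in L^\infty_{loc}H^2$. The solution is therefore strong.

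We take its value at $t=-\tau_{k_0}$ as the initial data, so that $T^*=\tau_{k_0}$. The compatibility conditions hold with $(g_1,g_2)=-\sqrt\rho\,(U_t+u\cdot\nabla U)$. Uniqueness is Lemma \ref{Luniq}. The bounds \eqref{bdd} follow from Lemmas \ref{Ldens} and \ref{Lcoef}. The same lemmas give the smallness assertions when $k_0$ is large.

\underline{Step 3: the blow-up rate}. The upper bound in \eqref{rate} is \eqref{t1}. By \eqref{B} and the bound for $\dot J_l$ in \eqref{t3}, there is $\delta>0$ such that, for every $l\ge k_0$, the limit solution has $J_l\ge\frac18$ at $x_l=1$ for all physical times in $[-\delta\tau_l,0)$. Given $t$ close to $0$, choose $l$ with $\delta\tau_{l+1}<|t|\le\delta\tau_l$. Then $w_l$ is comparable to $w=|t|^{1/m}$. Using $|\psi|\le y^{3/2}\|\psi_{yy}\|_{L^2_y}$ and \eqref{t1}, we obtain
\[
\frac1{Cw}\le\sup_x\int_0^1|\nabla u|^2dy\le C\|\nabla u\|_{L^2}\big(\|\nabla u\|_{L^2}+\|\nabla u_x\|_{L^2}\big)\le CRw^{-1/2}\|\nabla u\|_{L^2}.
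\]
This is the lower bound in \eqref{rate}. \hfill$\square$

\begin{remark}
For each $K$, the solution of Step 1 has a smooth positive density and is unforced after time $-\tau_{k_0}$. At that time $\|\rho\|_{W^{1,\infty}}$, $\|(u,\theta)\|_{H^2}$ and $\|(g_1,g_2)\|_{L^2}$ are bounded uniformly in $K$, whereas $\sup_t\|\nabla u\|_{L^2}$ is not. So even without vacuum there is no a priori $H^1$ bound in terms of these norms alone.
\end{remark}

\end{document}
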